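\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{defn}{\bf Definition}
\newtheorem{thm}{\bf Theorem}
\newtheorem{rem}{\bf Remark}
\newtheorem{ex}{\bf Example}
\newcommand{\Cov}{\overline{\mathrm{Cov}}}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}

\title{A Short Derivation of the Generalized Degrees of Freedom Region of the MIMO Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Karmakar and Varanasi that determines the generalized degrees of freedom (GDoF) region of the two-user MIMO Gaussian interference channel (IC) for all antenna numbers and all link exponents. The converse and the achievability proof both reduce to one inequality, which has two binary indices and one unconstrained real parameter per user. In the converse, the parameter is the information that a code leaks across its cross link. In the achievability proof, it sets the size of a public codebook. The seven bounds of the theorem are exactly the conditions under which the two parameters exist, and one determinant expansion evaluates all of them. No earlier inner or outer bound for the IC is assumed.
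\end{abstract}

\section{Introduction}

The GDoF metric was introduced by Etkin, Tse and Wang \cite{ETW}, who computed it for the single-antenna (SISO) Gaussian IC from their one-bit approximation of the capacity region. For the MIMO IC, the conventional degrees of freedom were found in \cite{JF}, and the symmetric GDoF of a class of symmetric channels in \cite{PBT}. Karmakar and Varanasi \cite{KV} subsumed these GDoF results by finding the entire region, a polygon defined by seven bounds, with no restriction on the antenna numbers or on the exponents of the four links.

Their proof is the last link of a long chain. It starts from the constant-gap theorem of \cite{KVgap}. The inner bound in that theorem rests on the Han--Kobayashi (HK) coding theorem \cite{HK} and on the Fourier--Motzkin reduction of its fourteen constraints \cite{CMGE}, which leaves surplus inequalities to be dealt with. The outer bound rests on the single-letter bound of Telatar and Tse \cite{TT}, which is then maximized over input distributions. Finally, the resulting determinants are evaluated in \cite{KV} through two asymptotic lemmas that build on \cite{PBT}.

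Parts of this chain have been streamlined elsewhere. The work closest to the present one is that of Raja, Prabhakaran and Viswanath \cite{RPV} on the compound IC, which also gives another derivation of the results of \cite{CMGE,TT}. They showed, by a separate lemma, that the sub-rates of a superposition code may formally be allowed to be negative. They also matched genie-aided outer bounds to the error events of that code, by way of the linear program for the support function of the inner region. Bresler and Tse \cite{BT} obtained both directions together for a deterministic model of the SISO IC, and then transferred the result to the scalar Gaussian channel. Codes that reach the HK region without splitting messages are given in \cite{KOP,Mur}.

In this paper the theorem of \cite{KV} is proved from first principles. Everything passes through the inequality
\[
R_i-a\,t_i+b\,t_j\le C_i^{ab},\qquad a,b\in\{0,1\},
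\]
where $C_i^{ab}$ is an explicit log-determinant and $t_1,t_2$ are arbitrary real numbers. One entropy calculation shows that every reliable code supplies such numbers. One union bound shows that any such numbers supply a reliable code, at a constant loss in rate. The only information-theoretic tools are Fano's inequality, the basic rules for mutual information, and the Gaussian maximum-entropy bound.

Several ingredients are borrowed. The genie signal is that of \cite{TT}, which descends from \cite{EGC,ETW}. Superposition coding is from \cite{HK}, the four error events of non-unique decoding are from \cite{CMGE}, and the private covariance is the MIMO form \cite{KVgap} of the rule in \cite{ETW}. The removal of sign constraints and the pairing of genies with error events are ideas of \cite{RPV}. The leakage used in the converse is the disturbance rate of Bandemer and El Gamal \cite{BE}. The contribution here is a direct argument in each direction that lands on the same inequality, so that the intermediate regions of these works, and the lemmas connecting them, are not needed.

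Section \ref{sec:model} sets up the channel, the coding scheme and four lemmas. Section \ref{sec:main} states and proves the theorem. Section \ref{sec:insights} interprets the proof and compares it with the earlier ones, and Section \ref{sec:conclusion} is a summary. The entropy calculation and the union bound are carried out in the two appendices.

\emph{Notations:} The pair $(i,j)$ always stands for $(1,2)$ or $(2,1)$. We write $A^\dagger$ for the conjugate transpose, $I$ for an identity matrix, and $A\preceq B$ when $B-A$ is positive semidefinite. The circularly symmetric Gaussian law with covariance $Q$ is $\CN(0,Q)$. Logarithms are binary, and $x^+=\max\{x,0\}$.

\section{Channel Model and Preliminaries}
\label{sec:model}

\subsection{The MIMO IC}

Transmitter $i$ has $M_i\ge1$ antennas and receiver $i$ has $N_i\ge1$. The link from transmitter $k$ to receiver $l$ is the fixed matrix $G_{kl}=\sqrt{\rho_{kl}}\,H_{kl}\in\mathbb{C}^{N_l\times M_k}$, known to all terminals, and $m_{kl}=\min\{M_k,N_l\}$. In each channel use,
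\begin{equation}
Y_i=G_{ii}X_i+G_{ji}X_j+Z_i,
\end{equation}
where the noises $Z_i\sim\CN(0,I)$ are independent across receivers and time.

A code of length $n$ and rates $(R_1,R_2)$ carries two independent uniform messages, the $i$-th taking $\lceil2^{nR_i}\rceil$ values. Each transmitter has expected total energy at most $n$. The capacity region $\mathcal{C}$ is the closure of the set of nonnegative rate pairs at which the average error probability can be made to vanish as $n\to\infty$.

\subsection{Bounds on the capacity region}

For $a,b\in\{0,1\}$, define
\begin{equation}
\label{eq:C}
\begin{gathered}
K_i=(I+G_{ij}^\dagger G_{ij})^{-1},\qquad
\Sigma_i^{ab}=G_{ii}K_i^{a}G_{ii}^\dagger+b\,G_{ji}G_{ji}^\dagger,\\
C_i^{ab}=\log\det\big(I+\Sigma_i^{ab}\big).
\end{gathered}
\end{equation}
Here $K_i^a$ is a matrix power, so $K_i^0=I$, while the superscript $ab$ is a label. Let $\mathcal{R}$ be the set of nonnegative pairs $(R_1,R_2)$ that satisfy, for both choices of $(i,j)$,
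\begin{subequations}
\label{eq:seven}
\begin{align}
R_i&\le C_i^{00},\label{eq:sa}\\
R_1+R_2&\le C_i^{10}+C_j^{01},\label{eq:sb}\\
R_1+R_2&\le C_1^{11}+C_2^{11},\label{eq:sc}\\
2R_i+R_j&\le C_i^{10}+C_i^{01}+C_j^{11}.\label{eq:sd}
\end{align}
\end{subequations}
These seven inequalities will be used in the following equivalent form.

\begin{lemma}
\label{lem:t}
Real numbers $R_1,R_2$ satisfy \eqref{eq:seven} if and only if there are real numbers $t_1,t_2$ such that
\begin{equation}
\label{eq:key}
R_i-a\,t_i+b\,t_j\le C_i^{ab}\qquad\text{for } i\in\{1,2\} \text{ and } a,b\in\{0,1\}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $s_i^{ab}=C_i^{ab}-R_i$. The case $a=b=0$ of \eqref{eq:key} is \eqref{eq:sa}. The other cases read
\begin{equation}
\label{eq:diff}
-t_i\le s_i^{10},\qquad t_i\le s_j^{01},\qquad t_i-t_j\le s_j^{11},
\end{equation}
while \eqref{eq:sb}--\eqref{eq:sd} read
\begin{equation}
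\label{eq:cycles}
s_i^{10}+s_j^{01}\ge0,\qquad s_1^{11}+s_2^{11}\ge0,\qquad s_i^{10}+s_i^{01}+s_j^{11}\ge0 .
\end{equation}
Each inequality in \eqref{eq:cycles} is a sum of inequalities in \eqref{eq:diff} in which the $t$'s cancel. Conversely, assume \eqref{eq:cycles} and take
\begin{equation}
\label{eq:t}
t_i=\min\{s_j^{01},\ s_i^{01}+s_j^{11}\}.
\end{equation}
Then $t_i\le s_j^{01}$. The first and third parts of \eqref{eq:cycles} give $t_i+s_i^{10}\ge0$. The second part gives
\[
t_j+s_j^{11}=\min\{s_i^{01}+s_j^{11},\ s_j^{01}+s_i^{11}+s_j^{11}\}\ge t_i .
\]
Thus \eqref{eq:diff} holds.
\end{IEEEproof}

The next two lemmas hold for arbitrary channel matrices. Let $M=\max\{M_1,M_2\}$, $N=\max\{N_1,N_2\}$ and $\kappa=1+N\log(12M)$.

\begin{lemma}[Outer bound]
\label{lem:outer}
$\mathcal{C}\subseteq\mathcal{R}$.
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app:outer}.
\end{IEEEproof}

\begin{lemma}[Inner bound]
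\label{lem:inner}
If $(R_1,R_2)\in\mathcal{R}$, then $\big((R_1-\kappa)^+,(R_2-\kappa)^+\big)\in\mathcal{C}$.
\end{lemma}

\begin{IEEEproof}
The code is described next and analyzed in Appendix \ref{app:inner}.
\end{IEEEproof}

\subsection{The coding scheme}
\label{sec:code}

Given $(R_1,R_2)\in\mathcal{R}$, take $t_1,t_2$ satisfying \eqref{eq:key} and set
\[
J_i=\lceil2^{n(R_i-\kappa)}\rceil,\qquad L_i=\lceil2^{nt_i}\rceil,\qquad \gamma=\frac1{3M}.
\]
For user $i$, draw public words $W_i(k)$, $0\le k<L_i$, with letters from $\CN(0,\gamma I)$. Draw also private words $U_i(w)$, $0\le w<J_i$, with letters from $\CN(0,\gamma K_i)$. Each word has $n$ letters, all letters are independent, and matrices act on words letter by letter. The codeword of message $w$ is
\begin{equation}
\label{eq:code}
X_i(w)=W_i(w\bmod L_i)+U_i(w).
\end{equation}
Receiver $i$ finds a pair $(w,k)$, with $0\le w<J_i$ and $0\le k<L_j$, that minimizes
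\begin{equation}
\label{eq:dec}
\|Y_i-G_{ii}X_i(w)-G_{ji}W_j(k)\|,
\end{equation}
and outputs $w$.

\begin{rem}
The code is defined for every real $t_i$. If $t_i\le0$, there is a single public word. If $L_i>J_i$, some public words are never sent. Neither case needs separate treatment in the analysis.
\end{rem}

\subsection{The GDoF region}

From now on, the entries of the four matrices $H_{kl}$ are drawn independently from continuous distributions and then held fixed. This includes the model of \cite{KV}, whose further assumption of unitary invariance is not needed. The link strengths depend on a nominal SNR $\rho\to\infty$ in such a way that
\[
\frac{\log\rho_{kl}}{\log\rho}\to\alpha_{kl}\ge0,\qquad \alpha_{11}=1,\qquad \rho_{11},\rho_{22}\to\infty .
\]

\begin{defn}
The GDoF region is the set of pairs $(d_1,d_2)$ for which there are rate pairs $(R_1,R_2)\in\mathcal{C}$, depending on $\rho$, with $R_i/\log\rho_{ii}\to d_i$ for $i=1,2$.
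\end{defn}

\subsection{An asymptotic approximation}

Vectors in $\mathbb{C}^u$ are \emph{in general position} if any $u$ or fewer of them are linearly independent. By the sum of the $u$ largest entries of a list, we mean the sum of the whole list when it has fewer than $u$ entries.

\begin{lemma}
\label{lem:det}
Let $\phi_1,\dots,\phi_q\in\mathbb{C}^u$ be fixed vectors in general position, and let $p_k=\rho^{x_k+o(1)}$ with $x_k$ real. Then
\[
\frac{1}{\log\rho}\log\det\Big(I+\sum_{k=1}^q p_k\phi_k\phi_k^\dagger\Big)
\]
converges to the sum of the $u$ largest of $x_1^+,\dots,x_q^+$.
\end{lemma}

\begin{IEEEproof}
Let $\Phi=[\phi_1\cdots\phi_q]$ and $P=\mathrm{diag}(p_k)$, and let $\Phi_{\mathcal A}$ consist of the columns indexed by $\mathcal A$. The standard expansion in principal minors gives
\[
\det(I+\Phi P\Phi^\dagger)=\det(I+P\Phi^\dagger\Phi)
=\sum_{\mathcal A\subseteq\{1,\dots,q\}}\det(\Phi_{\mathcal A}^\dagger\Phi_{\mathcal A})\prod_{k\in\mathcal A}p_k .
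\]
The Gram determinants do not depend on $\rho$. They are positive for $|\mathcal A|\le u$ and zero otherwise. Hence the limit is $\max_{|\mathcal A|\le u}\sum_{k\in\mathcal A}x_k$, which is the stated sum.
\end{IEEEproof}

The functions $f$ and $g$ of \cite{KV} are sums of this kind. Namely, $f(u,(x_1,u_1),(x_2,u_2))$ is the sum of the $u$ largest entries of the list containing $u_1$ copies of $x_1^+$ and $u_2$ copies of $x_2^+$. The function $g$ is defined in the same way with three pairs.

\section{The GDoF Region of the MIMO IC}
\label{sec:main}

Let $\beta_{ij}=(\alpha_{ii}-\alpha_{ij})^+$ and
\begin{align*}
c_i^{01}&=f\big(N_i,(\alpha_{ji},M_j),(\alpha_{ii},M_i)\big),\\
c_i^{10}&=f\big(N_i,(\beta_{ij},m_{ij}),(\alpha_{ii},(M_i-N_j)^+)\big),\\
c_i^{11}&=g\big(N_i,(\alpha_{ji},M_j),(\beta_{ij},m_{ij}),(\alpha_{ii},(M_i-N_j)^+)\big).
\end{align*}
The following is Theorem 1 of \cite{KV}, with one misprint corrected as explained in Remark \ref{rem:typo}.

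\begin{thm}
\label{thm:main}
With probability one, the GDoF region is the set of nonnegative pairs $(d_1,d_2)$ such that
\begin{equation}
\label{eq:gdof}
\begin{aligned}
d_1&\le\min\{M_1,N_1\},\\
d_2&\le\min\{M_2,N_2\},\\
d_1+\alpha_{22}d_2&\le c_2^{01}+c_1^{10},\\
d_1+\alpha_{22}d_2&\le c_1^{01}+c_2^{10},\\
d_1+\alpha_{22}d_2&\le c_1^{11}+c_2^{11},\\
2d_1+\alpha_{22}d_2&\le c_1^{01}+c_1^{10}+c_2^{11},\\
d_1+2\alpha_{22}d_2&\le c_2^{01}+c_2^{10}+c_1^{11}.
\end{aligned}
\end{equation}
\end{thm}

\begin{IEEEproof}
\emph{Exponents:} Let $V_i=[v_1\cdots v_{M_i}]$ be a unitary matrix of eigenvectors of $H_{ij}^\dagger H_{ij}$, with eigenvalues $\lambda_k$. A nonzero polynomial in independent continuous random variables is almost surely nonzero. Hence all four channel matrices almost surely have full rank, and exactly $m_{ij}$ of the $\lambda_k$ are positive. Given $H_{ij}$, every minor of $[H_{ii}V_i\ \ H_{ji}]$ is a nonzero polynomial in the entries of $H_{ii}$ and $H_{ji}$, because $V_i$ is invertible. So the columns of this matrix are almost surely in general position. By \eqref{eq:C},
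\[
\Sigma_i^{ab}=\sum_{k=1}^{M_i}\frac{\rho_{ii}}{(1+\rho_{ij}\lambda_k)^a}\,(H_{ii}v_k)(H_{ii}v_k)^\dagger+b\,\rho_{ji}H_{ji}H_{ji}^\dagger .
\]
In the sum, $m_{ij}$ weights have exponent $\alpha_{ii}-a\alpha_{ij}$, and the other $(M_i-N_j)^+$ have exponent $\alpha_{ii}$. When $b=1$, the $M_j$ columns of $H_{ji}$ enter with exponent $\alpha_{ji}$. Lemma \ref{lem:det} therefore gives $C_i^{ab}/\log\rho\to c_i^{ab}$ for $(a,b)\ne(0,0)$. Also $C_i^{00}/\log\rho_{ii}\to\operatorname{rank}H_{ii}=m_{ii}$.

Now divide \eqref{eq:sa} by $\log\rho_{ii}$, and \eqref{eq:sb}--\eqref{eq:sd} by $\log\rho$. Whenever $R_i/\log\rho_{ii}\to d_i$ for $i=1,2$, the two sides of each inequality converge to the two sides of its counterpart in \eqref{eq:gdof}.

\emph{Converse:} By this convergence and Lemma \ref{lem:outer}, every pair in the GDoF region satisfies \eqref{eq:gdof}.

\emph{Achievability:} All the right sides in \eqref{eq:gdof} are positive. Indeed, the fourth and sixth are at least $c_1^{01}\ge1$, and the third, fifth and seventh are at least $\alpha_{12}+\beta_{12}\ge1$. So if a nonnegative pair $(d_1,d_2)$ satisfies \eqref{eq:gdof} and $0\le\theta<1$, then $(\theta d_1,\theta d_2)$ satisfies it strictly. Consequently $(\theta d_1\log\rho_{11},\theta d_2\log\rho_{22})\in\mathcal{R}$ for all large $\rho$. This remains true if $\theta=\theta(\rho)$ tends to $1$ slowly enough. By Lemma \ref{lem:inner}, the rates $(\theta d_i\log\rho_{ii}-\kappa)^+$ form a pair in $\mathcal{C}$, and their ratios to $\log\rho_{ii}$ tend to $d_i$.
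\end{IEEEproof}

\begin{rem}[The seventh bound]
\label{rem:typo}
In the arXiv text of \cite{KV}, the first term of the seventh bound is printed as $f(M_2,(\alpha_{21},N_1),(\alpha_{22},N_2))$. The intended term is $c_2^{01}$, as one sees from Lemma 1 and Corollary 1 of that paper, or by symmetry with the sixth bound. The printed form cannot hold in general. For the SISO IC with $\alpha_{22}=1$, $\alpha_{12}=2$ and $\alpha_{21}=0$, it reads $d_1+2d_2\le2$. Yet $(1,1)$ is achievable: receiver 1 sees interference at the noise level, and receiver 2 can decode and cancel user 1 first.
\end{rem}

\section{Further Insights}
\label{sec:insights}

\subsection{Why there are seven bounds}

With $t_0=0$, the six inequalities \eqref{eq:diff} bound the six differences $t_k-t_l$ for distinct $k,l\in\{0,1,2\}$. They thus assign lengths to the arcs of the complete directed graph on three vertices. Lemma \ref{lem:t} is the familiar fact that such a system is solvable exactly when no cycle has negative length, and \eqref{eq:t} is the shortest-path solution. The three cycles with two arcs give the sum-rate bounds. The two cycles with three arcs give the bounds on $2R_1+R_2$ and $R_1+2R_2$. The two single-user bounds complete the list.

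Formula \eqref{eq:t} also specifies the public codebook sizes at every point of the region.

\begin{ex}
Let $M_1=N_1=3$, $M_2=N_2=2$, $\alpha_{22}=1$ and $\alpha_{12}=\alpha_{21}=0.6$. Then $(c_1^{01},c_1^{10},c_1^{11})=(3,1.8,2.2)$ and $(c_2^{01},c_2^{10},c_2^{11})=(2,0.8,1.2)$. At the corner points $(1,2)$, $(1.8,1.6)$ and $(2.6,0.8)$, the pair $(t_1,t_2)/\log\rho$ given by \eqref{eq:t} tends to $(0,1.2)$, $(0.4,0.8)$ and $(0.8,0.4)$, respectively. These are the public DoFs found point by point in Example 1 of \cite{KV}.
\end{ex}

\subsection{Comparison with the earlier proofs}

The shortest earlier route to Theorem \ref{thm:main} that we know combines the bounds of \cite{TT} or \cite{RPV} with the matrix computations of \cite{KVgap,KV}. Each of its stages is shortened or removed here.

\emph{Inner bound:} Splitting a message imposes $0\le t_i\le R_i$. Getting rid of these constraints takes two additional coding schemes in \cite{CMGE} and a conversion lemma in \cite{RPV}. For the code \eqref{eq:code} they never arise, because the count \eqref{eq:count} below is valid for all real $t_i$. Typical sets and the passage from discrete to Gaussian alphabets are not needed either.

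\emph{Outer bound:} The code itself provides $t_1$ and $t_2$, so one calculation replaces the separate genie arguments of \cite{TT} and the linear program of \cite{RPV}. There is no time-sharing variable and no union over input distributions. The line \eqref{eq:E} below does the work of the conditional maximum-entropy lemma, Woodbury's identity and the matrix monotonicity lemma in \cite{KVgap}.

\emph{Evaluation:} Both directions produce the same determinants, so there are no inner and outer expressions to compare. Lemma \ref{lem:det} replaces the two asymptotic lemmas of \cite{KV} and the result of \cite{PBT} behind them.

The price is a gap $\kappa$ larger than the best gaps in \cite{TT,KVgap}. This has no effect on the GDoF.

\section{Conclusion}
\label{sec:conclusion}

Up to a constant loss in rate, reliable communication over the two-user MIMO IC is possible exactly when \eqref{eq:key} has a real solution $(t_1,t_2)$. Eliminating these two numbers and expanding one determinant gives the GDoF region of \cite{KV} for all antenna numbers and link exponents, with no division into interference regimes.

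\appendices

\section{Proof of Lemma \ref{lem:outer}}
\label{app:outer}

Take a sequence of codes of rates $(R_1,R_2)$ with vanishing error probability. In this appendix $X_i,Y_i,Z_i$ denote whole blocks of length $n$. For a block $A$, let $\Cov(A)$ be the time average of the covariance matrices of its letters. The maximum-entropy bound and the concavity of $\log\det$ give
\begin{equation}
\label{eq:maxent}
h(A)\le n\log\det\big(\pi e\,\Cov(A)\big).
\end{equation}
By the power constraint, $\Cov(X_i)$ has trace at most $1$, so $\Cov(X_i)\preceq I$.

Let $\tilde Z_1,\tilde Z_2$ be fresh independent copies of $Z_1,Z_2$, and define
\[
S_i=G_{ij}X_i+\tilde Z_j,\qquad nt_i=I(X_i;S_i)=h(S_i)-h(Z_j).
\]
Fix $i,a,b$, and put $T=aS_i$ and $Y=G_{ii}X_i+b\,G_{ji}X_j+Z_i$. The output $Y_i$ is either $Y$ itself, or $Y$ plus a term independent of $(X_i,Y)$. By Fano's inequality and data processing, there is a sequence $\epsilon_n\to0$, the same for all $i,a,b$, such that
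\begin{align}
n(R_i-\epsilon_n)\le I(X_i;Y_i)&\le I(X_i;T)+h(Y|T)-h(Y|X_i,T)\nonumber\\
&=a\,nt_i+h(Y|T)-h(Z_i)-b\,nt_j .\label{eq:fano}
\end{align}
The last step uses $h(Y|X_i,T)=h(b\,G_{ji}X_j+Z_i)=h(Z_i)+b\,nt_j$.

To bound $h(Y|T)$, consider the error $E=X_i-K_iG_{ij}^\dagger T$ of a linear estimate of $X_i$ from $T$. We claim that $\Cov(E)\preceq K_i^a$. If $a=0$, then $E=X_i$ and this is known. If $a=1$, then $E=K_i(X_i-G_{ij}^\dagger\tilde Z_j)$, since $I-K_iG_{ij}^\dagger G_{ij}=K_i$. Hence
\begin{equation}
\label{eq:E}
\Cov(E)\preceq K_i\big(I+G_{ij}^\dagger G_{ij}\big)K_i=K_i .
\end{equation}
Subtract $G_{ii}K_iG_{ij}^\dagger T$ from $Y$ and then drop the conditioning on $T$. Since $E$, $X_j$ and $Z_i$ are independent, \eqref{eq:maxent} gives
\[
h(Y|T)\le h(G_{ii}E+b\,G_{ji}X_j+Z_i)\le n\log\det\big(\pi e(I+\Sigma_i^{ab})\big)=h(Z_i)+nC_i^{ab}.
\]
Together with \eqref{eq:fano}, this shows that $(R_1-\epsilon_n,R_2-\epsilon_n)$ satisfies \eqref{eq:key}. By Lemma \ref{lem:t} it satisfies \eqref{eq:seven}. Letting $n\to\infty$ gives $(R_1,R_2)\in\mathcal{R}$. As $\mathcal{R}$ is closed, $\mathcal{C}\subseteq\mathcal{R}$. \hfill$\blacksquare$

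\section{Proof of Lemma \ref{lem:inner}}
\label{app:inner}

We average over the random code of Section \ref{sec:code}. Fix the transmitted messages $w_1,w_2$ and a receiver $i$, and let $k_j=w_j\bmod L_j$. An error requires a \emph{competitor}, that is, a pair $(w,k)$ with $w\ne w_i$, whose distance \eqref{eq:dec} is at most that of $(w_i,k_j)$. Give each competitor a type $(a,b)\in\{0,1\}^2$, where $a=1$ exactly when $w\equiv w_i\pmod{L_i}$, and $b=1$ exactly when $k\ne k_j$.

\emph{Number of competitors:} There are $J_i-1$ wrong messages. At most $(J_i-1)/L_i$ of them are congruent to $w_i$, because $r+1$ integers in one residue class span at least $rL_i$. For every $x>0$ we have $\lceil x\rceil-1\le x\le\lceil x\rceil$. Hence a competitor of type $(a,b)$ has at most $2^{n(R_i-\kappa-at_i)}$ choices of $w$ and at most $2^{nbt_j}$ choices of $k$. By \eqref{eq:key}, the number of such competitors is at most
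\begin{equation}
\label{eq:count}
2^{n(R_i-\kappa-at_i+bt_j)}\le2^{n(C_i^{ab}-\kappa)} .
\end{equation}

\emph{Probability for one competitor:} We use the standard Gaussian pairwise error bound. Put
\begin{align*}
Z&=Z_i+G_{ji}U_j(w_j),\\
\Delta&=G_{ii}\big(X_i(w_i)-X_i(w)\big)+G_{ji}\big(W_j(k_j)-W_j(k)\big).
\end{align*}
The true pair has distance $\|Z\|$ and the competitor has distance $\|Z+\Delta\|$. The blocks $Z$ and $\Delta$ are independent, since $\Delta$ involves neither $Z_i$ nor any private word of user $j$. Each block has i.i.d.\ circularly symmetric Gaussian letters.

A letter of $Z$ has covariance $I+\gamma G_{ji}K_jG_{ji}^\dagger\preceq2I$. This is because the nonzero eigenvalues of $G_{ji}K_jG_{ji}^\dagger$ are $\sigma^2/(1+\sigma^2)$, with $\sigma$ a singular value of $G_{ji}$. A letter of $X_i(w_i)-X_i(w)$ has covariance $2\gamma K_i$ if $a=1$, and $2\gamma(I+K_i)\succeq2\gamma I$ if $a=0$. A letter of $W_j(k_j)-W_j(k)$ has covariance $2\gamma bI$. So a letter of $\Delta$ has covariance $Q\succeq2\gamma\Sigma_i^{ab}$.

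The event $\|Z+\Delta\|\le\|Z\|$ is the event $2\operatorname{Re}(\Delta^\dagger Z)\le-\|\Delta\|^2$. Given $\Delta$, the left side is a centered real Gaussian of variance at most $4\|\Delta\|^2$, so the event has conditional probability at most $e^{-\|\Delta\|^2/8}$. Its probability is therefore at most
\begin{equation}
\label{eq:pep}
\mathbb{E}\,e^{-\|\Delta\|^2/8}=\det\Big(I+\frac Q8\Big)^{-n}
\le\det\Big(\frac{I+\Sigma_i^{ab}}{12M}\Big)^{-n}
\le2^{n(\kappa-1-C_i^{ab})},
\end{equation}
where we used $\gamma/4=1/(12M)\le1$.

\emph{Union bound:} Multiply \eqref{eq:count} by \eqref{eq:pep} and sum over the four types. Each receiver errs with probability at most $4\cdot2^{-n}$.

\emph{Power constraint:} The letters of a codeword are i.i.d.\ with mean energy $\gamma\operatorname{Tr}(I+K_i)\le2/3$. Let each transmitter send the zero word whenever its codeword has energy above $n$, and leave the decoders unchanged. By the law of large numbers, this adds $o(1)$ to the average error probability. Hence some sequence of realizations of the code has vanishing error probability, with every transmitted word of energy at most $n$. Since $J_i=\lceil2^{n(R_i-\kappa)^+}\rceil$, the lemma follows. \hfill$\blacksquare$

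\end{document}
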